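# Subspace varieties of tensors in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the variety of tensors of bounded multilinear rank, which is normal and Cohen–Macaulay in characteristic zero, can fail to be either in every positive characteristic $p$. For $p\ge5$ this happens already for tensors of order three. If on the other hand $2p$ exceeds the product of the ranks, then both properties hold in every ambient dimension. The counterexamples come from semistable tensors that factor through a Steinberg module of $\mathrm{SL}_2$. As an application, we show that Donkin's theorem on matrix invariants does not extend to tensors of higher order: over the integers, and in every positive characteristic, their invariant rings have no system of generators that is independent of the dimension.

## 1 Introduction

Just as a matrix has a row space and a column space, a tensor $t\in U^{\otimes d}$ has one supporting subspace in each of its $d$ factors. Bounding the dimensions of these subspaces by $r=(r_1,\dots,r_d)$ defines the *subspace variety* $\mathrm{Sub}_r(n)$, where $n=\dim U$. For $d=2$ this is a determinantal variety, and it is normal and Cohen–Macaulay over every field [HE]. In characteristic zero the same holds for every $d$. This is a case of Kempf's theorem on the collapsing of homogeneous bundles [Ke1]; see [LW], and [Po, We] for related rank varieties.

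It is natural to ask whether, as for matrices, the characteristic is irrelevant. Lőrincz [Lo] extended Kempf's theorem to positive characteristic under a good filtration hypothesis. Some hypothesis is needed for general collapsings, as an example for alternating tensors in characteristic two shows [We, §7.3]. For subspace varieties of ordinary tensors we know of no earlier counterexample.

We show that the answer is negative in every characteristic $p>0$. For $p\ge5$ the variety $\mathrm{Sub}_{(r,r,r)}(n)$ is neither normal nor Cohen–Macaulay once $r$, and then $n$, is large. For every $p$ the same holds for all ranks $r\ge2$ once the order is large (Theorem 11). For instance, $\mathrm{Sub}_{(2,2,2,2)}(6)$ is not normal in characteristic three. The failure is controlled by the ranks and not by $n$: if $2p>r_1\cdots r_d$, then $\mathrm{Sub}_r(n)$ is strongly $F$-regular for all $n$ (Theorem 4).

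The proof of the negative statement has two parts. We first show that normality forces a product of determinant tensors to be a linear combination of permuted copies of $T\otimes\cdots\otimes T$, for every semistable tensor $T$ of format $r$. We then find semistable tensors $T$ that lie in a tensor ideal of $\mathrm{SL}_2$-modules which does not contain that product. The ideals we use are those generated by the Steinberg modules. They are familiar from the construction of the Verlinde categories and their higher analogues [GM, BEO, Co].

The same tensors have an application to invariant theory. By Donkin's theorem [Do], the invariants of several matrices are generated, over $\mathbb Z$ and over any field, by the coefficients of characteristic polynomials of their products. These generators make sense for matrices of any size, so every invariant extends to matrices of larger size. In characteristic zero, complete contractions play this role for tensors of any order. We show that in positive characteristic nothing can play it (Corollary 12).

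In section 2 we describe the normalisation of a subspace variety and derive the consequence of normality just mentioned. Section 3 treats large characteristic. Negligible tensors are introduced in section 4 and are used in section 5 to obtain the counterexamples. Section 6 contains the application to invariants and some remarks on what is left open.

## 2 The normalisation of a subspace variety

We first fix notation.

**Convention 1.** The field $\Bbbk$ is algebraically closed of characteristic $p>0$. Modules over algebraic groups are rational. We take $d\ge2$, positive integers $r_1,\dots,r_d\le n$, and put
$$U=\Bbbk^n,\qquad V_i=\Bbbk^{r_i},\qquad W=V_1\otimes\cdots\otimes V_d,\qquad N=\dim W,\qquad G=\prod_i\mathrm{GL}(V_i).$$

The variety $\mathrm{Sub}_r(n)\subset U^{\otimes d}$, with its reduced structure, is the image of the $G$-invariant map
$$\mu:\ X:=W\times\prod_i\mathrm{Hom}(V_i,U)\to U^{\otimes d},\qquad (T,\varphi)\mapsto(\varphi_1\otimes\cdots\otimes\varphi_d)\,T .$$
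Write $\varphi_i^1,\dots,\varphi_i^n\in V_i^*$ for the rows of $\varphi_i$. The coordinate ring $R$ of $\mathrm{Sub}_r(n)$ is then the subring of $\Bbbk[X]^G$ generated by the functions
$$z_{j_1\dots j_d}=\langle\varphi_1^{j_1}\otimes\cdots\otimes\varphi_d^{j_d},\,T\rangle. \tag{2.1}$$

A tensor in $W$ or in $\mathrm{Sub}_r(n)$ is *concise* if for each $i$ its $i$-th flattening has rank $r_i$. A tensor $T\in W$ is *semistable* if $f(T)\neq0$ for some homogeneous $f\in\Bbbk[W]$ of positive degree that is invariant under $\prod_i\mathrm{SL}(V_i)$. Semistable tensors are concise, since a tensor supported on a proper subspace of some $V_i$ is driven to $0$ by a one-parameter subgroup of $\mathrm{SL}(V_i)$.

**Lemma 2.** *Suppose that $W$ contains a concise tensor. Then $\Bbbk[X]^G$ is the normalisation of $R$. If moreover $n\ge2r_i$ for all $i$, then $\mathrm{Sub}_r(n)$ is regular in codimension one.*

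*Proof.* Let $X^\circ\subset X$ be the open set on which all $\varphi_i$ are injective. It is a principal $G$-bundle over the total space $Z$ of the tensor product of the tautological bundles on $\prod_i\mathrm{Gr}(r_i,U)$.

The induced map $Z\to\mathrm{Sub}_r(n)$ is proper. It is an isomorphism over the non-empty open set of concise tensors, with inverse given by the images of the flattenings. Hence $H^0(Z,\mathcal O_Z)$ is finite over $R$ and has the same field of fractions. We have
$$R\subset\Bbbk[X]^G\subset H^0(Z,\mathcal O_Z),$$
and $\Bbbk[X]^G$ is normal because $\Bbbk[X]$ is. This proves the first claim.

The concise locus is smooth, and $\dim Z=N+\sum_ir_i(n-r_i)$. Lowering $r_i$ by one lowers this number by $N/r_i+n-2r_i+1\ge2$. Thus the complement of the concise locus has codimension at least two. ∎

For a vector space $M$ with basis $e_1,\dots,e_s$ we denote by
$$\varepsilon_M=\sum_{\tau\in\mathfrak S_s}\mathrm{sgn}(\tau)\,e_{\tau(1)}\otimes\cdots\otimes e_{\tau(s)}\ \in M^{\otimes s}$$
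the determinant tensor. Let $f\neq0$ be an invariant of $\prod_i\mathrm{SL}(V_i)$ on $W$, homogeneous of degree $k>0$. Then $k=r_im_i$ for integers $m_i$, and $f(gT)=\prod_i\det(g_i)^{m_i}f(T)$ for $g\in G$. We set
$$E:=\bigotimes_i\varepsilon_{V_i}^{\otimes m_i}\ \in\ \bigotimes_iV_i^{\otimes k}=W^{\otimes k}. \tag{2.2}$$
The group $\mathfrak S_k^{\,d}$ acts on this space by permuting the $k$ copies of each $V_i$ separately.

**Lemma 3.** *Let $f$ be as above and $n\ge k$. If $\mathrm{Sub}_r(n)$ is normal, then there are scalars $c_\sigma$ such that*
$$f(T)\,E=\sum_{\sigma\in\mathfrak S_k^{\,d}}c_\sigma\;\sigma\,T^{\otimes k}\qquad\text{for all }T\in W. \tag{2.3}$$

*Proof.* The function
$$F(T,\varphi):=f(T)\prod_i\big\langle\varphi_i^1\otimes\cdots\otimes\varphi_i^k,\ \varepsilon_{V_i}^{\otimes m_i}\big\rangle \tag{2.4}$$
on $X$ is $G$-invariant, because the powers of the determinants cancel. As $f\ne0$, the space $W$ contains a concise tensor. By Lemma 2 and normality, $F$ is a polynomial in the functions (2.1).

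Grade $\Bbbk[X]$ by the degree in each row $\varphi_i^j$. The functions (2.1) are homogeneous, and $F$ has degree one in the rows with $j\le k$ and degree zero in all others. So $F$ is a linear combination of monomials in which every row with $j\le k$ occurs exactly once and no other row occurs. Each such monomial is the pairing of $\bigotimes_i\bigotimes_{j\le k}\varphi_i^j$ with some $\sigma T^{\otimes k}$. Since the rows are arbitrary covectors, (2.3) follows. ∎

## 3 Large characteristic

We recall some facts on good filtrations of $G$-modules; see [Ja, II.4].

- The class of modules with a good filtration is closed under direct summands, under extensions, and under quotients by submodules that have a good filtration. It is also closed under tensor products [Ma].
- Such modules have vanishing $H^1(G,-)$.
- The modules $W$, $W^*$ and $\Bbbk[\mathrm{Hom}(V_i,U)]$ have good filtrations, the last one by [ABW].

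We also need Hashimoto's theorem [Ha]: if a connected reductive group acts linearly on $X$ and $\Bbbk[X]$ has a good filtration, then the invariant ring is strongly $F$-regular. In particular it is normal and Cohen–Macaulay.

The use of the Koszul complex in the next proof goes back to [AJ]; compare also [DM1]. It is applied to $W$ rather than to $U^{\otimes d}$, and for this reason the bound does not involve $n$.

**Theorem 4.** *If $2p>r_1\cdots r_d$, then for every $n$ one has $R=\Bbbk[X]^G$, and $\mathrm{Sub}_r(n)$ is strongly $F$-regular.*

*Proof.* For $j\le N/2$ we have $j<p$, so $\Lambda^jW$ and $\Lambda^jW^*$ are direct summands of tensor powers. Together with $\Lambda^{N-j}W^*\cong\Lambda^jW\otimes\Lambda^NW^*$, this shows that all exterior powers of $W^*$ have good filtrations.

Write $S_k=\mathrm{Sym}^kW^*$. For $k\ge1$ the Koszul complex
$$0\to\Lambda^NW^*\otimes S_{k-N}\to\cdots\to\Lambda^2W^*\otimes S_{k-2}\to W^*\otimes S_{k-1}\to S_k\to0$$
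is exact. By induction on $k$, all terms to the left of $S_k$ have good filtrations. Working from the left, so do the images of all the maps. In particular $S_k$ and $K_k:=\ker(W^*\otimes S_{k-1}\to S_k)$ have good filtrations.

The kernel of $(W^*)^{\otimes k}\to S_k$ is filtered by the modules $(W^*)^{\otimes(k-j)}\otimes K_j$, so it has a good filtration too. Put $B=\bigotimes_i\Bbbk[\mathrm{Hom}(V_i,U)]$. The vanishing of $H^1$ then shows that
$$\big((W^*)^{\otimes k}\otimes B\big)^G\to(S_k\otimes B)^G$$
is surjective.

The left hand side is the tensor product over $i$ of the spaces of $\mathrm{GL}(V_i)$-invariant polynomials in the covectors $\varphi_i^j$ and in $k$ vectors $v_1,\dots,v_k\in V_i$ that are linear in each $v_t$. By the characteristic-free first fundamental theorem [DP], the $i$-th space is spanned by the products $\prod_t\langle\varphi_i^{j_t},v_t\rangle$. The images of these spanning vectors are products of the functions (2.1). Hence $R=\Bbbk[X]^G$.

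Finally $\Bbbk[X]=\bigoplus_kS_k\otimes B$ has a good filtration, so Hashimoto's theorem applies. ∎

## 4 Negligible tensors

Let $H=\mathrm{SL}_2$, let $L=\Bbbk^2$ be its natural module with invariant alternating form $\omega$, and write $S^a=\mathrm{Sym}^aL$. For $a<p$ the module $S^a$ is simple.

For $q=p^s$ with $s\ge1$, the Steinberg module $\mathrm{St}=S^{q-1}$ is simple and self-dual, and it is projective over the $s$-th Frobenius kernel of $H$ [Ja, II.3.18, II.10.2]. It is therefore free over the distribution algebra of the $s$-th Frobenius kernel of a root subgroup, which is a local algebra of dimension $q$. The same then holds for $\mathrm{St}\otimes Y$, for any finite-dimensional $H$-module $Y$. Consequently
$$\text{every direct summand of }\ \mathrm{St}\otimes Y\ \text{ has dimension divisible by }q. \tag{4.1}$$

**Definition 5.** An invariant vector $t$ in an $H$-module $M$ is *$q$-negligible* if the morphism $\Bbbk\to M$, $1\mapsto t$, factors through $\mathrm{St}\otimes Y$ for some finite-dimensional $H$-module $Y$.

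Linear combinations of $q$-negligible vectors are $q$-negligible. So are their images under morphisms and their tensor products with invariant vectors. Since $H$ has no non-trivial characters, the determinant tensor of any finite-dimensional $H$-module is invariant.

**Lemma 6.** *Let $M_1,\dots,M_l$ be $H$-modules satisfying one of the following conditions:*

*(i) $\dim M_c<p$ for all $c$;*

*(ii) $q>2$, and each $M_c$ is either $L$ or the trivial module $\Bbbk$.*

*Then $\varepsilon=\varepsilon_{M_1}\otimes\cdots\otimes\varepsilon_{M_l}$ is not $q$-negligible.*

*Proof.* Suppose that $\varepsilon$ factors through $\mathrm{St}\otimes Y$.

In case (i), the pairing of $\varepsilon$ with the invariant covector $\bigotimes_c\varepsilon_{M_c^*}$ is $\prod_c(\dim M_c)!\neq0$. Thus $\Bbbk$ is a direct summand of $\mathrm{St}\otimes Y$, contrary to (4.1).

In case (ii), we have $(\mathrm{id}\otimes\omega)(\varepsilon_L\otimes v)=\pm v$ for $v\in L$. Applying this repeatedly, the morphism $v\mapsto\varepsilon\otimes v$ has a left inverse. Thus $L$ is a direct summand of $\mathrm{St}\otimes Y\otimes L$, again contrary to (4.1). ∎

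With this in hand we can state the obstruction.

**Proposition 7.** *Let $V_i=M_i\oplus N_i$, where $H$ acts trivially on $N_i$, and each $M_i$ is a non-zero direct sum of $H$-modules $M_{i,c}$. Assume that the $M_{i,c}$ together satisfy (i) or (ii) of Lemma 6. Let*
$$T=T'+T''\quad\text{with}\quad T'\in\bigotimes_iM_i\ \ q\text{-negligible},\qquad T''\in\bigotimes_iN_i .$$
*Suppose that $f(T)\ne0$ for an invariant $f$ of $\prod_i\mathrm{SL}(V_i)$, homogeneous of degree $k>0$. Then for $n\ge\max\{k,2r_1,\dots,2r_d\}$ the variety $\mathrm{Sub}_r(n)$ is neither normal nor Cohen–Macaulay.*

*Proof.* By Lemma 2 and Serre's criterion it suffices to show that $\mathrm{Sub}_r(n)$ is not normal. Assume that it is, so that (2.3) holds.

Choose a basis of $V_i$ that runs through the summands $M_{i,1},M_{i,2},\dots$ and then through $N_i$. Define a morphism of $H$-modules
$$\pi_i:\ V_i^{\otimes r_i}\to\bigotimes_cM_{i,c}^{\otimes\dim M_{i,c}}$$
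as follows. The first $\dim M_{i,1}$ factors are projected to $M_{i,1}$, the next $\dim M_{i,2}$ factors to $M_{i,2}$, and so on. To the last $\dim N_i$ factors we apply, in order, the coordinate functionals of the basis vectors of $N_i$. Then $\pi_i(\varepsilon_{V_i})=\bigotimes_c\varepsilon_{M_{i,c}}$. With $\pi=\bigotimes_i\pi_i^{\otimes m_i}$, Lemma 6 shows that $\pi(E)$ is not $q$-negligible.

On the other hand, $T^{\otimes k}-T''^{\otimes k}$ is a sum of tensor products of invariant vectors, each with at least one factor $T'$. It is therefore $q$-negligible. Each $\sigma$ is a morphism of $H$-modules, and $\pi(\sigma T''^{\otimes k})=0$ because $M_1\ne0$. Applying $\pi$ to (2.3), we find that $f(T)\,\pi(E)$ is $q$-negligible. This is a contradiction. ∎

## 5 A family of non-normal subspace varieties

It remains to find negligible tensors that are semistable. For semistability we use Kempf's theory of optimal parabolic subgroups [Ke2], in the manner of [DM2].

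The statement we need is the following. To a non-zero tensor $T\in W$ that is not semistable one can attach a flag in each $V_i$, not all of them trivial. These flags are preserved by every $g\in G$ that fixes $T$. Moreover, for any bases adapted to the flags there is a diagonal one-parameter subgroup $\lambda$ of $\prod_i\mathrm{SL}(V_i)$ whose weight filtrations are these flags and for which $\lim_{u\to0}\lambda(u)T=0$.

**Lemma 8.** *Let $0\neq T'\in\bigotimes_iM_i$ be fixed by a subgroup $K\subset\prod_i\mathrm{GL}(M_i)$ that acts irreducibly on each $M_i$.*

*(1) The tensor $T'$ is semistable.*

*(2) If all $M_i$ have the same dimension $s\ge2$, then for every $t\ge0$ the tensor*
$$T=T'+\sum_{j=1}^te_j^{\otimes d}\ \in\ \bigotimes_i(M_i\oplus\Bbbk^t)$$
*is semistable.*

*Proof.* (1) The group $K$ preserves no non-trivial flag in any $M_i$.

(2) Besides $K$, the tensor $T$ is fixed by the torus that scales $e_j$ in the $i$-th factor by $x_{ij}$, subject to $\prod_ix_{ij}=1$. Under the product of these two groups, $M_i$ and the lines $\Bbbk e_j$ are pairwise non-isomorphic simple modules.

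Suppose that $T$ is not semistable. Then the members of its flags are sums of these simple modules. Hence $\lambda$ can be chosen to act with a single weight $a_i$ on $M_i$ and with a weight $b_{ij}$ on $e_j$. Since $\lambda(u)T\to0$, we have $\sum_ia_i>0$ and $\sum_ib_{ij}>0$ for all $j$. But $s\,a_i+\sum_jb_{ij}=0$ for every $i$, and summing over $i$ gives a contradiction. ∎

For the first construction we identify $S^a$ with the forms of degree $a$ in a vector variable $x=(x_1,x_2)$, and write $[xy]=x_1y_2-x_2y_1$.

**Lemma 9.** *Let $i,j,l\ge0$ with $j+l\le p-1\le i+j+l$. Then*
$$[xy]^i\,[zy]^j\,[xz]^l\ \in\ S^{i+l}\otimes S^{i+j}\otimes S^{j+l}$$
*is non-zero and $p$-negligible.*

*Proof.* The invariant $[xy]^{p-1}$ lies in $\mathrm{St}\otimes\mathrm{St}$ and so is $p$-negligible. The polarisation operators
$$D_x=z_1\partial_{x_1}+z_2\partial_{x_2},\qquad D_y=z_1\partial_{y_1}+z_2\partial_{y_2}$$
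commute with $H$. They send $[xy]$ to $[zy]$ and $[xz]$, respectively, and both annihilate $[zy]$ and $[xz]$. Therefore
$$D_x^{\,j}D_y^{\,l}\,[xy]^{p-1}=\frac{(p-1)!}{(p-1-j-l)!}\;[xy]^{p-1-j-l}\,[zy]^j\,[xz]^l ,$$
and the coefficient is non-zero in $\Bbbk$. Multiplication by a further power of $[xy]$ is again a morphism of $H$-modules. ∎

For the second construction take $d=2q-2$ and $V_i=L$. The form $\beta=\omega^{\otimes(q-1)}$ on $L^{\otimes(q-1)}$ identifies $T\in W$ with a linear map
$$T:\ V_1\otimes\cdots\otimes V_{q-1}\to V_q\otimes\cdots\otimes V_d .$$
Let $T^\dagger$ be its adjoint with respect to $\beta$, and put
$$f_q(T):=\mathrm{tr}\,\Lambda^q(T^\dagger T). \tag{5.1}$$
This is a polynomial of degree $2q$ with integer coefficients. It is invariant under $\mathrm{SL}_2^{\,d}$, because that group preserves $\beta$ on the source and on the target.

**Lemma 10.** *There is a $q$-negligible tensor $P\in L^{\otimes(2q-2)}$ with $f_q(P)=1$.*

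*Proof.* The symmetric tensors in $L^{\otimes(q-1)}$ form a submodule dual to $S^{q-1}$, hence isomorphic to $\mathrm{St}$. On it $\beta$ is non-zero, as $\beta(e_1^{\otimes(q-1)},e_2^{\otimes(q-1)})=\pm1$. Since $\mathrm{St}$ is simple, $\beta$ is non-degenerate on it.

Let $P$ be the orthogonal projection onto this submodule. As a tensor, $P$ is an invariant in $\mathrm{St}\otimes\mathrm{St}$, so it is $q$-negligible. As a map, it is a self-adjoint idempotent of rank $q$, so $f_q(P)=1$. ∎

We thus obtain

**Theorem 11.** *In each of the following cases, $\mathrm{Sub}_r(n)$ is neither normal nor Cohen–Macaulay for all sufficiently large $n$.*

*(a) $p\ge5$, $d=3$, all $r_i\le p-1$, and $r_1+r_2+r_3$ is odd and at least $2p+1$.*

*(b) $p\ge5$, $d=3$ and $r_1=r_2=r_3\ge r_0$, where $r_0=2\lceil(p-1)/3\rceil+1$ for $p\ge7$ and $r_0=48$ for $p=5$.*

*(c) $p$ is arbitrary, $r_1=\dots=r_d\ge2$, and either $d=2q-2$ or $d\ge2q$. Here $q=p$ for odd $p$ and $q=4$ for $p=2$.*

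*In case (c) with $d=2q-2$ and all $r_i=2$, it suffices that $n\ge2q$.*

*Proof.* (a) Put $a_i=r_i-1\le p-2$. The sum $a_1+a_2+a_3$ is even and at least $2p-2$, so each $a_i$ is smaller than the sum of the other two. Hence there are integers $i,j,l\ge0$ with
$$(a_1,a_2,a_3)=(i+l,\ i+j,\ j+l),\qquad j+l\le p-1\le i+j+l .$$
Lemma 9 provides a non-zero $p$-negligible tensor $T'\in S^{a_1}\otimes S^{a_2}\otimes S^{a_3}$. It is semistable by Lemma 8(1), with $K$ the image of $H$. Proposition 7 applies with $N_i=0$ and condition (i).

(b) For $p\ge7$ the number $r_0$ is odd, $r_0\le p-1$ and $3r_0\ge2p+1$. So the proof of (a) gives a tensor $T'$ of format $(r_0,r_0,r_0)$, fixed by $H$, which acts irreducibly on each factor.

For $p=5$ the proof of (a) gives tensors of formats $(4,4,3)$, $(4,3,4)$ and $(3,4,4)$. Let $T'$ be their Kronecker product, of format $(48,48,48)$. It is fixed by $H\times H\times H$, which acts irreducibly on each factor. For the first copy of $H$, the tensor $T'$ is $p$-negligible, and each factor is a direct sum of modules of dimension less than $p$.

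In both cases we add $\sum_je_j^{\otimes3}$ to reach the required rank. The sum is semistable by Lemma 8(2), and Proposition 7 applies with condition (i).

(c) For $d=2q-2$ take $T'=P$ from Lemma 10. For $d\ge2q$ take
$$T'=P\otimes\big(e_1^{\otimes h}+e_2^{\otimes h}\big),\qquad h=d-2q+2\ge2,$$
with $H$ acting trivially on the last $h$ factors. The tensor $e_1^{\otimes h}+e_2^{\otimes h}$ is fixed by a group of monomial matrices that acts irreducibly on each of its factors. So in both cases $T'$ is $q$-negligible and satisfies the hypothesis of Lemma 8. We conclude as in (b), now using condition (ii), which applies because $q>2$.

For the last assertion apply Proposition 7 to $T=P$ and $f=f_q$, which has degree $2q$. ∎

## 6 Invariants of tensors

We now turn to the application announced in the introduction. For a commutative ring $A$ and integers $d$ and $m$, let
$$\mathcal W_n=(A^n)^{\otimes d}\oplus\big((A^n)^*\big)^{\oplus m},$$
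and let $\mathcal I_n(A)$ be the ring of invariants of the group scheme $\mathrm{GL}_n$ on $\mathcal W_n$. Extending tensors and covectors by zero gives restriction maps $\mathcal I_{n'}(A)\to\mathcal I_n(A)$ for $n'\ge n$.

A system of generators that is independent of the dimension is a set of families of invariants, compatible with restriction, that generates $\mathcal I_n(A)$ for every $n$. If such a system exists, then all restriction maps are surjective. For tuples of matrices, Donkin's generators form such a system.

**Corollary 12.** *Let $q$ be as in Theorem 11(c), and put $d=2q-2$ and $m=2qd$. For $A=\Bbbk$ and for $A=\mathbb Z$, the restriction map $\mathcal I_n(A)\to\mathcal I_2(A)$ is not surjective for any $n\ge m$. In particular, these rings have no system of generators that is independent of the dimension.*

*Proof.* Label the covectors as $\varphi_i^j$ with $i\le d$ and $j\le2q$. Let $F$ be the function (2.4) for $f=f_q$, with all $V_i$ equal to $A^2$. It has integer coefficients and lies in $\mathcal I_2(A)$. An extension of $F$ over $\mathbb Z$ would reduce to one over $\Bbbk$, so it suffices to treat $A=\Bbbk$.

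Suppose that $F$ is the restriction of some $F'\in\mathcal I_n(\Bbbk)$. We may assume that $F'$ has degree $2q$ in $T$ and is linear in each covector. It then amounts to an equivariant polynomial map
$$\Phi:\ (\Bbbk^n)^{\otimes d}\to(\Bbbk^n)^{\otimes m}.$$

Consider the coefficient of $e_1\otimes\cdots\otimes e_m$ in $\Phi(T)$. By equivariance under diagonal matrices, it is a linear combination of monomials in the coordinates of $T$ in which each of the indices $1,\dots,m$ occurs exactly once. It therefore agrees with the corresponding coefficient of $\sum_{\sigma\in\mathfrak S_m}c_\sigma\,\sigma T^{\otimes2q}$ for suitable scalars $c_\sigma$. The $\mathrm{GL}_n$-orbit of $e_1^*\otimes\cdots\otimes e_m^*$ spans the dual of $(\Bbbk^n)^{\otimes m}$, so the two equivariant maps coincide.

Restricting to dimension two and evaluating at the tensor $P$ of Lemma 10 gives
$$\varepsilon_L^{\otimes qd}=\sum_{\sigma\in\mathfrak S_m}c_\sigma\,\sigma P^{\otimes2q}.$$
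The right hand side is $q$-negligible. By Lemma 6(ii) the left hand side is not. ∎

**Remark 13.** Our results do not determine exactly which subspace varieties are normal. For tensors of order three and equal ranks $r$, Theorem 11 gives non-normality for $7\le p\lesssim3r/2$, while Theorem 4 gives normality for $p>r^3/2$. We do not know what happens in between. We also do not know whether non-normal examples of order three exist for $p=2$ and $p=3$. The examples obtained here in these characteristics have order at least six and four, respectively.

**Remark 14.** The proof of Theorem 4 uses the bound on $p$ only to ensure that all exterior powers of $W^*$ have good filtrations. Comparing with Theorem 11, we see that for each format listed there, some exterior power of $V_1^*\otimes\cdots\otimes V_d^*$ has no good filtration.

## References

- [ABW] K. Akin, D.A. Buchsbaum and J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982), 207–278.
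- [AJ] H.H. Andersen and J.C. Jantzen, *Cohomology of induced representations for algebraic groups*, Math. Ann. 269 (1984), 487–525.
- [BEO] D. Benson, P. Etingof and V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023), 105–200.
- [Co] K. Coulembier, *Monoidal abelian envelopes*, Compos. Math. 157 (2021), 1584–1609.
- [DP] C. De Concini and C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976), 330–354.
- [DM1] H. Derksen and V. Makam, *Weyl's polarization theorem in positive characteristic*, arXiv:1803.03602.
- [DM2] H. Derksen and V. Makam, *Polystability in positive characteristic and degree lower bounds for invariant rings*, J. Comb. Algebra 6 (2022), 353–405.
- [Do] S. Donkin, *Invariants of several matrices*, Invent. Math. 110 (1992), 389–401.
- [GM] G. Georgiev and O. Mathieu, *Fusion rings for modular representations of Chevalley groups*, Contemp. Math. 175 (1994), 89–100.
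- [Ha] M. Hashimoto, *Good filtrations of symmetric algebras and strong F-regularity of invariant subrings*, Math. Z. 236 (2001), 605–623.
- [HE] M. Hochster and J.A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971), 1020–1058.
- [Ja] J.C. Jantzen, *Representations of Algebraic Groups*, 2nd ed. (American Mathematical Society, Providence 2003).
- [Ke1] G.R. Kempf, *On the collapsing of homogeneous bundles*, Invent. Math. 37 (1976), 229–239.
- [Ke2] G.R. Kempf, *Instability in invariant theory*, Ann. Math. 108 (1978), 299–316.
- [LW] J.M. Landsberg and J. Weyman, *On the ideals and singularities of secant varieties of Segre varieties*, Bull. London Math. Soc. 39 (2007), 685–697.
- [Lo] A.C. Lőrincz, *On the collapsing of homogeneous bundles in arbitrary characteristic*, Ann. Sci. Éc. Norm. Supér. 56 (2023).
- [Ma] O. Mathieu, *Filtrations of G-modules*, Ann. Sci. Éc. Norm. Supér. 23 (1990), 625–644.
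- [Po] O. Porras, *Rank varieties and their resolutions*, J. Algebra 186 (1996), 677–723.
- [We] J. Weyman, *Cohomology of Vector Bundles and Syzygies* (Cambridge University Press, Cambridge 2003).
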